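\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\wV}{\widetilde V}
\newcommand{\col}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\EP}{EP}
\DeclareMathOperator{\vol}{vol}

\title{Lattices and the Euler-Poincar\'e Characteristic\\
of the Oscillator Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $(G,H)=(\GL(m),\GL(n))$, with $m,n\ge1$, be a type II dual pair over a
non-Archimedean local field $F$. Its oscillator representation $\omega$ acts on
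the space $\cS(M)$ of locally constant, compactly supported functions on
$M=M_{m\times n}(F)$ by
\begin{equation}\label{e:action}
\omega(g,h)f(x)=|\det g|^{-n/2}\,|\det h|^{m/2}f(g^{-1}xh).
\end{equation}
The theta lift of an irreducible representation $\pi$ of $G$ is encoded in the
$H$-module $\Hom_G(\omega,\pi)$. The resulting correspondence of irreducible
representations is known explicitly \cite{minguez}, but the module itself is
harder to describe.

Adams, Prasad and Savin \cite{aps} found that the answer becomes uniform once
the higher $\Ext$ groups are included. Write $\Ext^i_G(\omega,\pi)^\infty$ for
the $H$-smooth vectors in $\Ext^i_G(\omega,\pi)$, and set
$$
\EP_G(\omega,\pi)^\infty=\sum_i(-1)^i\Ext^i_G(\omega,\pi)^\infty .
$$
We give a short proof of the following two results, which are Proposition~1.1
and Theorem~1.3 of \cite{aps}. In both, $\pi$ may be any smooth representation
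of $G$ of finite length. The first says that the sum makes sense in the
Grothendieck group of finite length representations of $H$.

\begin{proposition}\label{p:intro}
The $H$-module $\Ext^i_G(\omega,\pi)^\infty$ has finite length for every $i$,
and vanishes for $i>m$.
\end{proposition}

See Proposition \ref{p:finite}. For $n\ge m$ let $Q\subset H$ be the block
lower triangular subgroup with Levi factor $\GL(m)\times\GL(n-m)$, and let
$i_Q^H$ denote normalized induction.

\begin{theorem}\label{t:main}
In the Grothendieck group,
$$
\EP_G(\omega,\pi)^\infty=
\begin{cases}
0&n<m,\\
i_Q^H(\pi\boxtimes1)&n\ge m.
\end{cases}
$$
\end{theorem}

Any other parabolic subgroup with this Levi factor gives the same class
\cite[Theorem 1.9]{zelevinsky}.

The right hand side comes from the open set of matrices of rank $m$, and the
problem is to show that the remaining matrices contribute nothing. In
\cite{aps} this is done one rank at a time. Each stratum gives an induced
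representation, whose $\Ext$ groups are expressed through the Jacquet modules
of $\pi$ by Bernstein's second adjointness theorem and a K\"unneth formula. A
further argument shows that passing to smooth vectors preserves the long exact
sequences. The later work \cite{clltz,droschl} quotes this proof, and goes on
to compute individual $\Ext$ groups for various $\pi$.

Our argument needs none of these steps, and treats all matrices of rank less
than $m$ at once. It rests on the remark that the orbits on $M$ of a
congruence subgroup of $H$ are cosets of additive groups. From this we read off
generators for the fixed vectors in $\omega$, indexed by the lattices in $F^m$.
Finite generation, used once for each member of the pair, gives Proposition
\ref{p:intro}. On matrices of rank less than $m$, Nakayama's lemma expresses the
generators attached to a lattice through those attached to smaller lattices,
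and this forces the Euler-Poincar\'e characteristic to vanish. Apart from
elementary formalism we quote only the three general facts in Theorem
\ref{t:background}.

Several ingredients have a history. The separation of the open orbit and the
value of its contribution are from \cite{aps}. Generating fixed vectors in the
oscillator representation by means of lattices goes back to Howe \cite{howe};
see also \cite[Chapter 5]{mvw}. Finite generation of these vectors in each
Bernstein component is proved in \cite{clltz} using the rank filtration, which
also underlies the finiteness results of \cite{mosstrias}. Lemma \ref{l:vanish}
adapts Milnor's observation \cite{milnor} that a finite complex has Euler
characteristic zero if it has an infinite cyclic cover with finite dimensional
homology. For earlier uses of finite generation and unramified twists in the
study of $\EP$, see \cite{as,prasad}. What we add is the direct argument of
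Lemma \ref{l:lattice}, and the deduction of the theorem from it.

The results of \cite{aps} on type I dual pairs are not considered here.

\section{Some background}

All representations are complex and, except for algebraic duals, smooth. We
write $V^*$ for the algebraic dual of $V$, $V^\vee$ for the smooth dual, and
$V_G$ for the coinvariants. Let $\cO$ be the ring of integers of $F$ and
$\varpi$ a uniformizer. A \emph{congruence subgroup} of $\GL(k)$ is one of the
groups $1+\varpi^rM_{k\times k}(\cO)$, $r\ge1$. The letters $J$ and $K$ always
denote congruence subgroups of $G$ and $H$, respectively.

The functors $V\mapsto V^J$ and $V\mapsto V^\vee$ are exact. The module
$\C[G/J]$ is projective, since $\Hom_G(\C[G/J],V)=V^J$. The following facts are
standard, and of course apply to $H$ as well.

\begin{theorem}\label{t:background}
Let $G=\GL(m)$.
\begin{enumerate}
\item[(1)] A $G$-module has finite length if and only if it is admissible and
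finitely generated.
\item[(2)] Submodules of finitely generated $G$-modules are finitely generated.
\item[(3)] $\Ext^i_G(V,W)=0$ for all $G$-modules $V,W$ and all $i>m$.
\end{enumerate}
\end{theorem}

Part (1) is due to Jacquet and Howe \cite[\S\S3--4]{bz}, and (2) to Bernstein
\cite[3.12]{bd}. For (3), tensoring $V$ with the chain complex of the enlarged
building gives a projective resolution of length $m$; see
\cite[Chapter IV]{bernstein} and \cite[II.3]{ss}.

By (2), a finitely generated $G$-module has a resolution in which every term is
a finite direct sum of modules $\C[G/J]$. We call such a resolution \emph{of
finite type}.

\section{Euler-Poincar\'e characteristic}

Fix a $G$-module $\pi$ of finite length. It is convenient to work with the
homology groups dual to $\Ext$, since these are automatically smooth. Choose a
resolution $P_\bullet\to\pi^\vee$ of finite type, and for a $G$-module $V$ put
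$$
C_i(V)=(V\otimes P_i)_G,\qquad T_i(V)=H_i(C_\bullet(V)).
$$
We have $(V\otimes\C[G/J])_G\simeq V_J\simeq V^J$. Thus, functorially in $V$,
\begin{equation}\label{e:terms}
C_i(V)\text{ is a finite direct sum of spaces }V^J .
\end{equation}
In particular $C_i$ is exact and commutes with direct limits. So the $T_i$
have long exact sequences, and commute with direct limits. If $V$ is a
$G\times H$-module then $C_\bullet(V)$ is a complex of smooth $H$-modules, and
$T_i(V)^K=T_i(V^K)$.

\begin{lemma}\label{l:dual}
There is an isomorphism $\Ext^i_G(V,\pi)\simeq T_i(V)^*$, functorial in $V$.
Consequently:
\begin{enumerate}
\item[(1)] $T_i(V)=0$ for $i>m$;
\item[(2)] $T_i(V)$ is finite dimensional if $V$ is finitely generated;
\item[(3)] $\Ext^i_G(V,\pi)^\infty\simeq T_i(V)^\vee$ if $V$ is a
$G\times H$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\Hom_G(V,P_i^\vee)=C_i(V)^*$ is exact in $V$. Hence
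$P_\bullet^\vee$ is an injective resolution of $\pi^{\vee\vee}=\pi$, which gives
the isomorphism, and with it (1) and (3). For (2), compute $\Ext^i_G(V,\pi)$
from a resolution of $V$ of finite type. It is a subquotient of a finite sum of
spaces $\pi^J$, and $\pi$ is admissible.
\end{proof}

\begin{lemma}\label{l:length}
Let $V$ be a $G\times H$-module. Suppose that every $V^K$ is finitely generated
over $G$, and every $V^J$ is finitely generated over $H$. Then each $T_i(V)$ is
an $H$-module of finite length.
\end{lemma}

\begin{proof}
It is admissible, since $T_i(V)^K=T_i(V^K)$ is finite dimensional. It is
finitely generated by \eqref{e:terms} and Theorem \ref{t:background}(2). Now
apply Theorem \ref{t:background}(1).
\end{proof}

Whenever the $T_i(V)$ have finite length,
$\EP_G(V,\pi)^\infty=\sum_i(-1)^iT_i(V)^\vee$ is defined, and it is additive in
short exact sequences of such modules $V$.

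Here is a criterion for it to vanish. Let $v(g)$ be the valuation of $\det g$.
Given a $G\times H$-module $V$, let $\wV=V\otimes\C[t,t^{-1}]$, with the action
$$
(g,h)(f\,t^a)=((g,h)f)\,t^{a+v(g)} .
$$
Multiplication by $t$ is an automorphism of $\wV$, and evaluation at $t=1$ gives
an exact sequence of $G\times H$-modules
\begin{equation}\label{e:twist}
0\longrightarrow\wV\xrightarrow{\ t-1\ }\wV\longrightarrow V\longrightarrow0 .
\end{equation}

\begin{lemma}\label{l:vanish}
Assume the $T_i(V)$ have finite length. Suppose that for every $K$ there is a
finitely generated $G$-submodule $R\subset\wV^K$ such that $tR\subset R$ and
$\wV^K=\bigcup_{j\ge0}t^{-j}R$. Then $\EP_G(V,\pi)^\infty=0$.
\end{lemma}

\begin{proof}
The $G$-modules $R\subset t^{-1}R\subset t^{-2}R\subset\cdots$ are all
isomorphic. So $T_i(\wV)^K=\varinjlim_jT_i(t^{-j}R)$ is a direct limit of vector
spaces of the same finite dimension, and is therefore finite dimensional.

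Let $\sigma$ be an irreducible representation of $H$, and choose $K$ with
$\sigma^K\ne0$. Then \eqref{e:twist} gives a bounded exact sequence
$$
\cdots\to T_i(\wV)^K\to T_i(\wV)^K\to T_i(V)^K\to T_{i-1}(\wV)^K\to\cdots
$$
of finite dimensional modules for the Hecke algebra of $(H,K)$. The
multiplicity of the simple module $\sigma^K$ in $T_i(V)^K$ equals the
multiplicity $[T_i(V):\sigma]$. In the alternating sum of multiplicities the
two copies of $T_i(\wV)^K$ cancel, leaving $\sum_i(-1)^i[T_i(V):\sigma]=0$. As
$\sigma$ is arbitrary, the lemma follows by taking smooth duals.
\end{proof}

\section{Type II dual pairs}

Let $\Omega\subset M$ be the open set of matrices of rank $m$, and let $X$ be
its complement. If $n<m$ then $\Omega$ is empty. With all three actions given by
\eqref{e:action}, restriction to $X$ yields an exact sequence
\begin{equation}\label{e:exact}
0\longrightarrow\cS(\Omega)\longrightarrow\omega\longrightarrow\cS(X)
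\longrightarrow0 .
\end{equation}

\subsection{Lattices}

Fix $K=1+\varpi^rM_{n\times n}(\cO)$. For an $\cO$-submodule $L\subset F^m$ let
$M(L)$ be the set of matrices in $M$ whose columns lie in $L$. For $x\in M$ let
$\col{x}\subset F^m$ be the $\cO$-span of the columns of $x$. Then
$xM_{n\times n}(\cO)=M(\col{x})$, so
\begin{equation}\label{e:orbit}
xK=x+\varpi^rM(\col{x}).
\end{equation}

For a lattice $L\subset F^m$, let $S_L$ be the space of functions on $M$ which
are supported in $M(L)$ and invariant under translation by $\varpi^rM(L)$. It is
finite dimensional, it lies in $\omega^K$ by \eqref{e:orbit}, and
$gS_L=S_{gL}$ for $g\in G$. Let $V_L$ be the image of $S_L$ in $\cS(X)$.

\begin{lemma}\label{l:lattice}
\leavevmode
\begin{enumerate}
\item[(1)] $\omega^K=\sum_LS_L$, the sum being over all lattices.
\item[(2)] For every lattice $L$ we have
$V_L\subset\sum_{\varpi L\subset L'\subsetneq L}V_{L'}$.
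\end{enumerate}
\end{lemma}

\begin{proof}
Fix $L$, and consider the group of maps $y\mapsto yk+z$ of $M$, with $k\in K$
and $z\in\varpi^rM(L)$. By \eqref{e:orbit} the orbit of $x$ is the compact open
set
$$
B(x,L)=xK+\varpi^rM(L)=x+\varpi^rM(\col{x}+L).
$$
Its characteristic function visibly belongs to $S_{\col{x}+L}$.

Any $f\in\omega^K$ is invariant under $\varpi^rM(L)$ if $L$ is small enough. It
is then a finite linear combination of characteristic functions of orbits
$B(x,L)$. This proves (1).

In the same way, any $f\in S_L$ is a linear combination of characteristic
functions of orbits $B(x,\varpi L)$ contained in $M(L)$. On restricting to $X$
we may discard the orbits which miss $X$, and for the others we may take
$x\in X\cap M(L)$. The characteristic function of $B(x,\varpi L)$ lies in
$S_{L'}$, where $L'=\col{x}+\varpi L\subset L$. The columns of $x$ do not span
$F^m$, so $\col{x}\ne L$, and $L'\ne L$ by Nakayama's lemma. This proves (2).
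\end{proof}

\begin{proposition}\label{p:finite}
Let $V$ be any of the modules in \eqref{e:exact}. Then $T_i(V)$ and
$\Ext^i_G(V,\pi)^\infty$ have finite length for all $i$, and vanish for $i>m$.
\end{proposition}

\begin{proof}
Since $G$ is transitive on lattices, Lemma \ref{l:lattice}(1) shows that
$\omega^K$ is generated over $G$ by the finite dimensional space $S_{\cO^m}$.
Transposition of matrices interchanges the roles of $G$ and $H$, up to the
automorphism $g\mapsto{}^tg^{-1}$. So likewise $\omega^J$ is finitely generated
over $H$. Both properties pass to quotients and, by Theorem
\ref{t:background}(2), to submodules. Apply Lemmas \ref{l:length} and
\ref{l:dual}.
\end{proof}

\subsection{$\EP_G(\cS(X),\pi)^\infty$}

We check the hypothesis of Lemma \ref{l:vanish} for $V=\cS(X)$. For
$L=g\cO^m$ put $v(L)=v(g)$, and set
$$
A=\sum_LV_L\,t^{v(L)}\subset\wV^K,\qquad R=A+tA+\dots+t^{m-1}A .
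$$
Then $A$ is the $G$-submodule generated by $V_{\cO^m}$, so $R$ is finitely
generated. By Lemma \ref{l:lattice}(1) we have $\wV^K=\sum_{j\in\Z}t^jA$.

If $\varpi L\subset L'\subsetneq L$, then $v(L')-v(L)$ is the length of $L/L'$,
which lies between $1$ and $m$. So Lemma \ref{l:lattice}(2) gives
$$
A\subset t^{-1}A+\dots+t^{-m}A,\qquad\text{that is,}\qquad t^mA\subset R .
$$
Hence $tR\subset R$, and $\wV^K=\bigcup_{j\ge0}t^{-j}R$. Since $K$ was
arbitrary, we have shown:

\begin{proposition}\label{p:boundary}
$\EP_G(\cS(X),\pi)^\infty=0$.
\end{proposition}

\subsection{$\EP_G(\cS(\Omega),\pi)^\infty$}

\begin{proposition}\label{p:open}
Suppose $n\ge m$. Then $\Ext^i_G(\cS(\Omega),\pi)^\infty=0$ for $i>0$, and
$\Hom_G(\cS(\Omega),\pi)^\infty\simeq i_Q^H(\pi\boxtimes1)$.
\end{proposition}

\begin{proof}
If $x\in\Omega$ then $\col{x}$ is a lattice. By \eqref{e:orbit} the orbit $xK$
is compact and open, and its stabilizer in $G$ is
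$\{g:(g-1)\col{x}\subset\varpi^r\col{x}\}$, a conjugate of a congruence subgroup
$J$. The characteristic functions of these orbits form a basis of
$\cS(\Omega)^K$, which is therefore a direct sum of copies of the projective
module $\C[G/J]$. So $T_i(\cS(\Omega))^K=0$ for $i>0$ and all $K$. This gives
the first assertion.

Let $dx$ be an additive Haar measure on $M$. A $K$-invariant linear map
$\lambda:\cS(\Omega)\to\pi$ has the form $\lambda(f)=\int f(x)\phi(x)\,dx$ for a
unique $K$-invariant function $\phi:\Omega\to\pi$, namely
$\phi(x)=\lambda(1_{xK})/\vol(xK)$. Changing variables, we see that $\lambda$
commutes with $G$ if and only if
\begin{equation}\label{e:phi}
\phi(gx)=|\det g|^{-n/2}\pi(g)\phi(x),
\end{equation}
and that $H$ acts by $(h\phi)(x)=|\det h|^{m/2}\phi(xh)$.

Let $x_0=(I_m\ \ 0)$, so that $\Omega=x_0H$, and put
$\Phi(h)=|\det h|^{m/2}\phi(x_0h)$. For
$q=\left(\begin{smallmatrix}a&0\\c&d\end{smallmatrix}\right)\in Q$ we have
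$x_0q=ax_0$, so \eqref{e:phi} becomes
$$
\Phi(qh)=|\det a|^{(m-n)/2}|\det d|^{m/2}\pi(a)\Phi(h)
=\delta_Q(q)^{1/2}\pi(a)\Phi(h),
$$
where $\delta_Q$ is the modulus character. Conversely, the stabilizer of $x_0$
in $H$ is the subgroup $a=1$ of $Q$, so every smooth $\Phi$ with this property
comes from a unique $\phi$. The map $\phi\mapsto\Phi$ carries the action of $H$
to right translation, and is the required isomorphism.
\end{proof}

\subsection{$\EP_G(\omega,\pi)^\infty$}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{e:exact} and Proposition \ref{p:finite},
$$
\EP_G(\omega,\pi)^\infty=\EP_G(\cS(\Omega),\pi)^\infty+\EP_G(\cS(X),\pi)^\infty .
$$
The last term is $0$ by Proposition \ref{p:boundary}. The first term on the
right is $0$ if $n<m$, since $\Omega$ is empty, and is $i_Q^H(\pi\boxtimes1)$ if
$n\ge m$, by Proposition \ref{p:open}.
\end{proof}

\section{Example: $(\GL(1),\GL(n))$}

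The cancellation in Lemma \ref{l:vanish} is easy to see when $m=1$ and
$\pi=\chi$ is a character. Here $X=\{0\}$, so $V=\cS(X)$ is the character
$|\cdot|^{-n/2}\boxtimes|\det|^{1/2}$. As a $G$-module $\wV$ is
$\C[F^\times/\cO^\times]$, which is projective. By \eqref{e:twist}, $T_1(V)$ and
$T_0(V)$ are the kernel and cokernel of $t-1$ on
$T_0(\wV)=(\wV\otimes\chi^{-1})_G$.

This space is zero if $\chi$ is ramified. Otherwise it is a line, on which $H$
acts by $|\det|^{1/2}$ and $t$ by $\chi(\varpi)|\varpi|^{n/2}$. Therefore
$$
\Hom_G(V,\chi)\simeq\Ext^1_G(V,\chi)\simeq
\begin{cases}
|\det|^{-1/2}&\chi=|\cdot|^{-n/2},\\
0&\text{otherwise,}
\end{cases}
$$
in agreement with \cite[Section 6]{aps}.

\end{document}
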